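\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\sel}{\mathbin{\triangleleft}}
\newcommand{\bra}{\mathbin{\triangleright}}
\newcommand{\race}{\mathbin{\square}}
\newcommand{\flt}[1]{\lfloor #1\rfloor}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\lle}{\sqsubseteq}
\newcommand{\lge}{\sqsupseteq}
\newcommand{\llt}{\sqsubset}
\newcommand{\lgt}{\sqsupset}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\RR}{\mathrel{\mathcal R}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\wstep}[1]{\overset{#1}{\Longrightarrow}}
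\newcommand{\er}{\mathrm{er}_\xi}
\newcommand{\init}{\mathrm{init}}

\title{Sound and Complete Information Flow Control\\ in Cyclic Process Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Information flow control (IFC) type systems reject programs that may leak secrets, at the price of also rejecting some secure ones.
For message-passing programs with cyclic channel topologies, Van den Heuvel, Derakhshan, and Balzer gave a session type system for deadlock-sensitive noninterference (DSNI), in a calculus without recursion or nondeterminism.
This paper extends that guarantee and determines how far its converse holds.
We show that
(1)~typing still guarantees DSNI in the presence of general recursion, internal choice, and races;
(2)~over any secrecy lattice, a race-free process satisfies DSNI \emph{if and only if} it is weakly bisimilar to a well-typed process; and
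(3)~once races are allowed, no sound type system with a recursively enumerable set of typable processes has this property.
The converse in~(2) rests on a causal characterization of DSNI and on an explicit translation into well-typed processes.
It is new already for the original finite calculus and its unchanged typing rules.
\end{abstract}

\section{Introduction}

Distributed services are often built from processes that talk over channels.
\emph{Session types}~\cite{Hon93} check that such processes follow their protocols, and their correspondence with linear logic~\cite{CP10,Wad14} gives them a small set of typing rules.
When some channels carry confidential data, following the protocol is not enough.
One also wants \emph{noninterference}: what a process does on public channels must not depend on what it receives on secret ones.
Type systems for \emph{information flow control (IFC)} enforce this by labeling channels with levels from a lattice~\cite{VIS96,SM03}.

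For session types based on linear logic, noninterference was first proved for tree-shaped networks, without recursion~\cite{DBJ21} and then with it~\cite{BDHY23,DBY24}.
Van den Heuvel, Derakhshan, and Balzer~\cite{HDB24} admitted \emph{cyclic} networks.
These can deadlock, and a deadlock can betray a secret, so their main theorem asserts \emph{deadlock-sensitive noninterference (DSNI)} for well-typed processes.
Their calculus is finite and deterministic, and they leave recursion and nondeterminism as future work.

All these theorems go in one direction, from typing to security.
They do not say whether a programmer whose secure process is rejected can rewrite it so that it is accepted, or whether some secure behaviors are beyond the type system altogether.
This paper answers that question, for a calculus with recursion and two forms of nondeterminism.
The answer depends on whether a process can \emph{race}, that is, wait on several channels and react to whichever delivers a message.

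\paragraph{Contributions.}
We prove three results.
\begin{enumerate}
\item \emph{Soundness} (Theorem~\ref{t:sound}).
Well-typed processes satisfy DSNI, with cyclic networks, recursive types and processes, internal choice, and races.
\item \emph{Completeness}, our main result (Theorem~\ref{t:complete}).
A race-free process satisfies DSNI if and only if it is weakly bisimilar to a well-typed process, and if and only if none of its runs contains a forbidden causal dependency.
The well-typed process is computed from the given one, and lies in the calculus of~\cite{HDB24} whenever the given one does.
\item \emph{Optimality} (Theorem~\ref{t:limits}).
Neither qualification in the main result can be removed, even by changing the type system.
No effective type system accepts exactly the secure race-free processes.
With races, no sound effective type system is complete even up to bisimilarity.
\end{enumerate}

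\paragraph{Outline.}
Section~\ref{s:ideas} explains the ideas informally.
Sections~\ref{s:lang} and~\ref{s:rel} define the language and DSNI.
Sections~\ref{s:sound}, \ref{s:complete}, and~\ref{s:limits} prove the three results.
Section~\ref{s:rw} compares them with earlier work, and Section~\ref{s:concl} concludes.

\section{Key Ideas}\label{s:ideas}

We use two levels $L\llt H$ in this section.
The process $x[\,]$ sends a signal on $x$, the process $x();P$ waits for one, and $(\nu xy)$ connects $x$ and $y$ into a channel.

\subsection{Secure Processes May Be Ill Typed}\label{s:example}

Suppose an office shares one worker between public and secret jobs, and a public command on $m$ decides which job the worker gets.
Let $m,l$ have level $L$, let $h,k$ have level $H$, and put
\[
\m{Office} := (\nu uu')(\nu vv')\Bigl(u'();v[\,] \;\Big|\;
m\bra\Bigl\{\begin{array}{@{}l@{}}
\m{pub}(z): z();\bigl(u[\,] \mid v'();l[\,] \mid h();k[\,]\bigr),\\
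\m{sec}(z): z();\bigl(h();u[\,] \mid v'();k[\,] \mid l[\,]\bigr)
\end{array}\Bigr\}\Bigr).
\]
Typing forbids an output after an input of higher level.
The second branch thus forces $u$ to be high, the worker forces $v$ to be at least as high as $u$, and the first branch forces $v$ to be low.
So $\m{Office}$ is ill typed.
Yet in no single run does the signal on $l$ depend on the signal on $h$.

Without races, this test on single runs is exact.
If a public output causally depends on a secret input in some run, the environment can withhold that input.
By linearity, the name needed for the output is then trapped, and the output cannot be produced in another way.

\subsection{Threats to Completeness due to Races}

A race $G\race G'$ provides such another way. Consider
\[
(\nu uv)\bigl(u[\,] \mid v();(l[\,]\mid h();0)\ \race\ h();(l[\,]\mid v();0)\bigr).
\]
The signal on $l$ may be caused by $h$, but it is available whether or not $h$ arrives.
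The process is secure only because its two branches happen to look alike in public.
With recursion, such a coincidence can encode the existence of an infinite descending chain in a computable order.
We use this to show that no effective discipline captures all secure behaviors.

\subsection{The Translation in a Nutshell}

To make a process well typed, we run one copy of it at each level, as in secure multi-execution~\cite{DP10}.
Each copy uses a single level internally, so its typing is immediate.
The copy at level $c$ serves the external channels of level $c$, and is told what happened on lower channels.
It never hears from the remaining channels, and the parts of it that wait for them stay blocked.
Since cyclic networks permit deadlock, such blocking is well typed.

\subsection{Technical Challenges}

\paragraph{Channels in messages.}
Sessions create and pass channels, and a message may carry only names of its own level.
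We therefore report a session to higher copies along a one-way \emph{log}, which branches as the session does.

\paragraph{Choices.}
The copies must resolve each internal choice alike.
Tossing all coins in advance would resolve choices too early to preserve bisimilarity.
Instead, a choice is made when it is reached, by the lowest copy that can reach it, and is then sent upward.
To identify that copy, messages carry the level of the inputs on which they depend.

\section{Linear Session Types with Recursion and Nondeterminism}\label{s:lang}

\subsection{Process Language: Syntax and Types}

We merge the three kinds of message of~\cite{HDB24} into one, which carries a label and a tuple of names.

\begin{definition}[Syntax]
Processes $P,Q$ and inputs $G$ are given by
\begin{align*}
P,Q &::= 0 \ \big|\ (P\mid Q) \ \big|\ (\nu xy)P \ \big|\ x[\tilde b]\sel j \ \big|\ G \ \big|\ X(\tilde x) \ \big|\ P+Q,\\
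G &::= x\bra\{j(\tilde z_j):P_j\}_{j\in J} \ \big|\ G\race G.
\end{align*}
A process comes with finitely many, possibly recursive, definitions $X(\tilde x)=P$.
It is \emph{race free} if neither it nor its definitions use $\race$, and \emph{deterministic} if they also avoid $+$.
\end{definition}

The \emph{message} $x[\tilde b]\sel j$ sends label $j$ and names $\tilde b$ on its \emph{subject} $x$.
The \emph{guard} $x\bra\{\dots\}$ receives such a message on its subject $x$, binding $\tilde z_j$ in $P_j$.
A race fires any one of its guards for which a message is present.
The \emph{choice} $P+Q$ is resolved internally.

\begin{definition}[Types]
Types are possibly infinite trees, with finitely many distinct subtrees, of the forms $\oplus\{j:\tilde A_j\}_{j\in J}$ (\emph{positive}) and $\&\{j:\tilde A_j\}_{j\in J}$ (\emph{negative}).
Here $J$ is finite and nonempty, and $\tilde A_j=(A_{j,1},\dots,A_{j,n_j})$ with $n_j\ge0$.
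The dual $\dual A$ exchanges $\oplus$ and $\&$ throughout.
\end{definition}

The \emph{finite calculus} of~\cite{HDB24} is the deterministic fragment without definitions, with finite types built from $\mathbf 1=\oplus\{*:()\}$, $A\otimes B=\oplus\{*:(A,B)\}$, $\oplus\{j:(A_j)\}_{j\in J}$, and their duals.
We write $\bot=\dual{\mathbf 1}$, and use $x[\,]$ and $x();P$ for messages at $\mathbf 1$ and inputs at $\bot$.
At $\otimes$ we also omit the label.

\subsection{Information Flow Control}

Fix a lattice of secrecy levels with least element $\ell_0$.
(Only finitely many levels occur in a process, so their meet can always serve as $\ell_0$.)
A typing context assigns a type and a level to each of finitely many names, written $x:A[c]$.
A comma denotes disjoint union.
In the judgment $\vdash P@d::\Gamma$, the \emph{running secrecy} $d$ bounds what $P$ has learned so far.

\begin{figure}[t]
\small
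\begin{mathpar}
\inferrule{ }{\vdash 0@d::\emptyset}
\and
\inferrule{d\lle d_1\sqcap d_2\\ \vdash P@d_1::\Gamma\\ \vdash Q@d_2::\Delta}{\vdash (P\mid Q)@d::\Gamma,\Delta}
\and
\inferrule{\vdash P@d::\Gamma,x:A[c],y:\dual A[c]}{\vdash(\nu xy)P@d::\Gamma}
\and
\inferrule{d\lle c\\ j\in J}{\vdash x[\tilde b]\sel j@d::x:\oplus\{i:\tilde A_i\}_{i\in J}[c],\ \tilde b:\dual{\tilde A_j}[c]}
\and
\inferrule{e=d\sqcup c_1\sqcup\dots\sqcup c_n\\
\forall k.\ \Gamma=\Gamma_k,x_k:\&\{j:\tilde A_{k,j}\}_{j\in J_k}[c_k]\\
\forall k,j.\ \vdash P_{k,j}@e::\Gamma_k,\tilde z_{k,j}:\tilde A_{k,j}[c_k]}
{\vdash \square_{k=1}^n\ x_k\bra\{j(\tilde z_{k,j}):P_{k,j}\}_{j\in J_k}\,@d::\Gamma}
\and
\inferrule{\vdash P@d::\Gamma\\ \vdash Q@d::\Gamma}{\vdash (P+Q)@d::\Gamma}
\and
\inferrule{d\lle d_X}{\vdash X(\tilde y)@d::\Gamma_X\{\tilde y/\tilde x\}}
\end{mathpar}
\caption{Typing rules. Each definition $X(\tilde x)=P$ has a declared $d_X$ and $\Gamma_X$, with domain $\tilde x$, and a fixed derivation of $\vdash P@d_X::\Gamma_X$.}\label{f:typing}
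\end{figure}

\begin{definition}[Type System]
We always consider a process together with a context $\Gamma$, its \emph{interface}.
It is \emph{well typed} if Figure~\ref{f:typing} derives $\vdash P@d::\Gamma$ for some $d$.
It is \emph{session typed} if it is well typed once all levels are identified.
\end{definition}

On the finite calculus, these are exactly the rules of~\cite{HDB24}.
A race raises the running secrecy by the levels of all its subjects, since its outcome depends on each of them.
From here on, every process is session typed, but not necessarily well typed.

\subsection{Semantics and Type Preservation}

We describe a process together with an arbitrary environment.
At run time, names come in pairs of \emph{co-names} $a,\bar a$.
A \emph{node} is a message, an input, a call, or a choice.
The multiset $\flt P$ of nodes of $P$ is obtained by dropping $0$, splitting parallel compositions, and replacing the names of each unguarded restriction by a fresh pair of co-names.

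The environment refers to the names it owns by addresses, called \emph{ports}.
Each $x:A[c]$ in $\Gamma$ is a port, with type $A_x=A$ and level $\ell(x)=c$.
If $A_p$ has label $j$ with components $\tilde A_j$, then $p.(j,i)$ is a port with type $A_{j,i}$ and level $\ell(p)$.
An \emph{entry} $p\mapsto a$, with subject $a$, records that the environment owns $a$ at $p$.
Nodes and entries are \emph{items}, and an item \emph{holds} its free names.

\begin{definition}[States and Steps]
A \emph{state} is a finite multiset of items, up to renaming that respects co-names.
Its ports are those of its entries.
The state $\init(P)$ consists of $\flt P$ and the entries $x\mapsto\bar x$ for $x$ in the interface.
A \emph{step} replaces items as follows.
\begin{center}\small
\begin{tabular}{llll}
kind & label & consumes & creates\\\hline
communication & $\tau$ & $a[\tilde b]\sel j$ and an input with & $\flt{P_j\{\tilde b/\tilde z_j\}}$\\
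&& a guard $\bar a\bra\{i(\tilde z_i):P_i\}_{i\in J}$ &\\
call & $\tau$ & $X(\tilde a)$, where $X(\tilde x)=P$ & $\flt{P\{\tilde a/\tilde x\}}$\\
choice & $\tau$ & $P_0+P_1$ & $\flt{P_0}$ or $\flt{P_1}$\\
output & $p!j$ & $a[\tilde b]\sel j$ and $p\mapsto\bar a$ & all $p.(j,i)\mapsto b_i$\\
input & $p?j$ & $p\mapsto a$, where $A_p$ is negative & $a[\tilde b]\sel j$ and all $p.(j,i)\mapsto\bar b_i$,\\
&& and has label $j$ & with $\tilde b$ fresh
\end{tabular}
\end{center}
The \emph{actor} of a step is the consumed item that is not a message.
A \emph{run} is a finite sequence of steps. A run of $P$ starts at $\init(P)$.
\end{definition}

On the finite calculus, the $\tau$-steps are the reductions of~\cite{HDB24}, performed on normal forms.

Given typing derivations for the nodes, each item has a \emph{secrecy}.
For a message or an entry, it is the level of the subject.
For an input it is the level $e$ of its typing rule, for a choice its running secrecy, and for a call of $X$ it is $d_X$.

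\begin{lemma}[Type Preservation]\label{l:pres}
Along any run of a well-typed process, names can be given types and levels, and nodes typing derivations, so that the following hold.
\begin{enumerate}
\item Every name in a state is held by exactly one item. Its co-name also occurs, with the dual type and the same level.
\item Each node is typed in the context of the names it holds, and an entry $p\mapsto a$ has $a:\dual{A_p}[\ell(p)]$.
\item In each step, the secrecy of a consumed message is at most that of the actor, and the secrecy of each created item is at least that of the actor.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on derivations, if $\vdash Q@d::\Delta$, then $\Delta$ lists exactly the free names of $Q$.
Moreover, $\Delta$ and the fresh pairs of $\flt Q$ are partitioned among the nodes of $\flt Q$, and all these nodes have secrecy at least $d$.
This settles the initial state, calls, and choices.

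In a communication, duality gives $\tilde b$ the types and level of $\tilde z_j$.
So the derivation of $P_j$ at $e$ types $P_j\{\tilde b/\tilde z_j\}$, and $e$ is at least the level of $\bar a$.
The pair $a,\bar a$ disappears, and all other names pass to the new nodes.
In an output, the rule for messages gives $b_i:\dual{A_{j,i}}[\ell(p)]$, as required.
In an input, we put $b_i:A_{j,i}[\ell(p)]$ and type the new message at $\ell(p)$.
\end{proof}

We call states decorated in this way \emph{typed}.
The decoration of the items created by a step is determined by that of the items consumed.
Applied to the one-point lattice, the lemma gives part~(1), which we call \emph{linearity}, for all session-typed processes.

\section{Bisimulation up to Secrecy}\label{s:rel}

The logical relation of~\cite{HDB24} is defined by induction on finite types, and only for well-typed processes.
We need to speak of recursive types and of secure but ill-typed processes.
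We therefore use a coinductive formulation, in the tradition of~\cite{FG95,SS00,FR02}.
Remark~\ref{r:source} compares the two.

\subsection{The Relation}

Write $\wstep{\tau}$ for any number of $\tau$-steps.
For $\alpha\neq\tau$, write $\wstep{\alpha}$ for a step labeled $\alpha$ surrounded by $\tau$-steps.
An observer of level $\xi$ sees the ports with $\ell(p)\lle\xi$.
Let $\alpha{\restriction}\xi$ be $\alpha$ if $\alpha$ is an action on such a port, and $\tau$ otherwise.

\begin{definition}[Bisimilarity and DSNI]\label{d:dsni}
A symmetric relation $\mathcal R$ on states is a \emph{bisimulation} if $S\RR T$ and $S\step\alpha S'$ imply $T\wstep{\alpha}T'$ for some $T'$ with $S'\RR T'$.
It is a \emph{$\xi$-bisimulation} if the same holds with $T\wstep{\alpha\restriction\xi}T'$.
We write $\approx$ for the largest bisimulation, and $P\approx Q$ if $P,Q$ have the same interface and $\init(P)\approx\init(Q)$.

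A process $P$ \emph{satisfies DSNI}, or is \emph{secure}, if for every $\xi$ some $\xi$-bisimulation relates $\init(P)$ to itself.
\end{definition}

Whatever one side does with the help of secret messages, the other must match without any.
In particular, if a deadlock or a divergence makes an observable message impossible on one side, that message is impossible on the other.

\subsection{Processes in Context}

Let $P\bowtie R$ denote $P\mid R$ with some names of $P$ connected, by restriction, to dually typed names of $R$.
The next result confirms that the definitions mean what they should when the environment is a process.

\begin{proposition}\label{p:ctx}
\begin{enumerate}
\item If $P\approx Q$ and $Q$ is secure, then $P$ is secure.
\item If $P\approx Q$, then $P\bowtie R\approx Q\bowtie R$.
\item Let $P$ be secure, and let the interfaces of $R_1$ and $R_2$ be dual to the part of the interface of $P$ whose levels are not below $\xi$. Connecting all these names, $P\bowtie R_1\approx P\bowtie R_2$.
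\end{enumerate}
\end{proposition}

\begin{proof}
For (1), if $\mathcal R$ is a $\xi$-bisimulation, so is ${\approx}\mathcal R{\approx}$.

For the rest, consider the product system on pairs $(S,U)$ of states of $P$ and $R$.
Each side moves alone by $\tau$ or on unconnected ports.
An output on a connected port synchronizes with the matching input of the other side, giving $\tau$.
For product systems, (2) follows by relating $(S,U)$ to $(T,U)$ when $S\approx T$.
Claim~(3) follows by relating $(S,U)$ to $(T,U')$ when a $\xi$-bisimulation relates $S$ to $T$.

It remains to show that the product is bisimilar to $P\bowtie R$.
Each connected port has two entries; call the pair of their subjects a \emph{link}.
Links and pairs of co-names arrange the names into cycles and paths, and only the ends of paths are held by other items.
Form $F(S,U)$ by deleting the connected entries and making the two ends of each path co-names.
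A synchronization moves a message across one link and lengthens the paths of its arguments, so it leaves $F(S,U)$ unchanged.
Every other move of the product is a step of $F(S,U)$.
Conversely, a step of $F(S,U)$ is a move of the product, after finitely many synchronizations that bring its message, if any, to the actor.
So the graph of $F$ and its converse form a bisimulation.
\end{proof}

\section{Deadlock-Sensitive Noninterference}\label{s:sound}

\begin{theorem}[Soundness]\label{t:sound}
Every well-typed process satisfies DSNI.
\end{theorem}

We prove a stronger statement: the observable parts of two runs can be kept in lockstep.
The method is erasure, as in~\cite{Kob05}.
Fix $\xi$.
An item of a typed state is \emph{low} if its secrecy is at most $\xi$, and \emph{high} otherwise.
A step is low or high as its actor is.

\begin{definition}[Erasure]
An item is \emph{erasable} from a multiset of items if it is high, or if it is a message and no item of the multiset holds the co-name of its subject.
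The \emph{erasure} $\er(S)$ results from deleting erasable items from $S$ until none is left.
\end{definition}

An erasable item stays erasable when others are deleted, so the order of deletion is irrelevant.
The second clause deals with low messages whose receiver has become high.

\begin{lemma}[Lockstep]\label{l:lock}
Let $S,T$ be typed states, and let $S\step\alpha S'$.
\begin{enumerate}
\item If the step is high, then $\er(S')=\er(S)$.
\item If the step is low and $\er(S)=\er(T)$, then there is a low step $T\step\alpha T'$ with $\er(S')=\er(T')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{l:pres}, the actor and all created items are high.
By linearity, a consumed message is erasable once the actor is deleted.
So deletions lead from $S$ and from $S'$ to the same multiset.

(2) Let $E=\er(S)=\er(T)$.
The actor is low and is not a message, so it belongs to $E$.
A consumed message is low by Lemma~\ref{l:pres}, and the actor holds the co-name of its subject, so it also belongs to $E$.
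The step can thus be taken in $E$ and in $T$, giving $E'$ and $T'$, say.
Now $S'=E'\uplus(S\setminus E)$, and every name held in $E'$ is held in $E$ or is fresh.
Hence the items of $S\setminus E$ can be deleted from $S'$ in the order in which they were deleted from $S$.
This gives $\er(S')=\er(E')$, and likewise $\er(T')=\er(E')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sound}]
A step on a port $p$ is low exactly when $\ell(p)\lle\xi$.
By Lemma~\ref{l:lock}, having equal erasures is therefore a $\xi$-bisimulation on typed states: match a low step by the same step, and a high step by none.
\end{proof}

\begin{remark}[The finite calculus]\label{r:source}
The logical relation of~\cite{HDB24} lets two runs exhaust their unobservable reductions.
It then compares their observable outputs, the labels of these, and the interface names they carry.
Lemma~\ref{l:lock} allows the second run to copy the low reductions of the first, and all the compared data can be read off the common erasure.

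Erasure replaces the \emph{relevant nodes} of~\cite{HDB24}, which discard too much.
Let $a,b:\mathbf 1[L]$ and $Q=y(z,w);(z[\,]\mid w[\,])$, and consider
\[
(\nu xy)(x[a,b]\mid Q)\qquad\text{and}\qquad(\nu xy)(\nu uv)\bigl(x[a,b]\mid u();(v[\,]\mid Q)\bigr).
\]
Neither has a relevant node, because $a$ and $b$ are not subjects.
Yet the first signals on $a$ and $b$, and the second is deadlocked.
So the fundamental theorem of~\cite{HDB24}, as stated in the arXiv version, needs amending.
We use none of the results of that paper.
\end{remark}

\section{Completeness}\label{s:complete}

We first make causal dependency precise.

\begin{definition}[Taint and Safety]
In $\init(P)$, nodes have \emph{taint} $\ell_0$, and the entry at $x$ has taint $\ell(x)$.
The \emph{level} of a step is the join of the taints of the items it consumes.
The items it creates have this level as their taint.
An output on $p$ is a \emph{violation} if its level is not $\ell(p)$.
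A process is \emph{safe} if none of its runs contains a violation.
\end{definition}

Until the first violation, an entry at $p$ has taint $\ell(p)$.
That violation is thus the output of a message whose taint is not below the level of the port.

\begin{theorem}[Completeness]\label{t:complete}
There is a computable translation $\tr{\cdot}$ from race-free processes to well-typed race-free processes with the same interface, such that the following are equivalent for every race-free $P$:
\begin{enumerate}
\item $P$ satisfies DSNI;
\item $P$ is safe;
\item $P\approx\tr P$;
\item $P\approx Q$ for some well-typed $Q$.
\end{enumerate}
If $P$ is deterministic, or belongs to the finite calculus, then so does $\tr P$.
\end{theorem}

For example, $\m{Office}$ from Section~\ref{s:example} is safe, since $l[\,]$ has taint at most $L$ in either branch.
So it is secure, and can be replaced in any network by a well-typed process of the finite calculus.

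The proof has three parts.
Lemma~\ref{l:safe} shows that secure processes are safe.
Section~\ref{s:translation} defines the translation.
Lemma~\ref{l:correct} shows that it preserves the behavior of safe processes, using a proof principle given in Lemma~\ref{l:rounds}.
Throughout this section, processes are race free, and fresh names are never reused.

\subsection{Secure Processes Are Safe}

Call communications, calls, and outputs \emph{forced}, and call choices and inputs \emph{free}.
The next lemma is a form of the confluence of linear communication~\cite{KPT99}.
It is the property that races destroy.

\begin{lemma}[Independence]\label{l:indep}
If two steps enabled in a reachable state consume a common item, then they consume the same items.
If one of them is forced, they are moreover the same step, up to fresh names.
\end{lemma}

\begin{proof}
A call, a choice, or an entry at a negative port is consumed alone.
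Any other item has a single subject, and can be consumed only with the unique item that holds the co-name of that subject.
A forced step is determined by what it consumes.
\end{proof}

Since steps rewrite multisets, we can also swap two consecutive steps unless the second consumes an item created by the first.

Given $\xi$, call a step \emph{clean} if its level is at most $\xi$.

\begin{lemma}[Projection]\label{l:proj}
Let $\sigma$ be a run of $P$ ending in $S$.
Its clean steps, in order, form a run of $P$ ending in a state $S_\xi$, and its other steps lead from $S_\xi$ to $S$.
Every clean step enabled in $S_\xi$ is enabled in $S$.
\end{lemma}

\begin{proof}
Clean steps consume only items of taint at most $\xi$, and the other steps create no such items.
So the clean steps can be swapped to the front.

Let $\theta$ be a clean step enabled in $S_\xi$, and suppose that some step between $S_\xi$ and $S$ consumes one of its items.
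By Lemma~\ref{l:indep}, the first such step consumes the same items as $\theta$.
It is then clean, which is a contradiction.
\end{proof}

\begin{lemma}\label{l:safe}
If $P$ is secure, then $P$ is safe.
\end{lemma}

\begin{proof}
Suppose that a run $\sigma$ without violations ends in a state $S$ that enables a violation $p!j$, with message $m$.
Put $\xi=\ell(p)$, so that the taint of $m$ is not below $\xi$.
Let $\mathcal R$ be a $\xi$-bisimulation relating $\init(P)$ to itself.
Since $S_\xi$ is reachable, $S_\xi\RR U$ for some $U$.

As $\sigma$ has no violation, each step from $S_\xi$ to $S$ is a $\tau$-step or acts on a port invisible at $\xi$.
Matching these steps, and then the violation, gives $U\wstep{p!j}$.
By symmetry of $\mathcal R$, there is a run $\rho$ from $S_\xi$ that consists of $\tau$-steps followed by $p!j$.

All nodes of $S_\xi$ have taint at most $\xi$, and the entry at $p$ has taint $\xi$.
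So all steps of $\rho$ are clean.
Apply Lemma~\ref{l:proj} repeatedly, extending $\sigma$ by one step of $\rho$ each time.
This shows that $\rho$ can also be run from $S$.
Clean steps do not consume $m$.
Just before the last step of $\rho$, there are therefore two messages for the entry at $p$.
They have the same subject, contradicting linearity.
\end{proof}

\subsection{The Translation}\label{s:translation}

Let $P$ have interface $\Gamma$.
Let $\Lambda$ be the finite set of joins of levels in $\Gamma$, including the empty join $\ell_0$.
All taints lie in $\Lambda$, and from now on $c,e,s,t,u$ range over $\Lambda$.

\paragraph{Abbreviations.}
We write $x!j(\tilde y).Q$ for $(\nu b_1y_1)\cdots(\nu b_ny_n)(x[\tilde b]\sel j\mid Q)$.
This is not a blocking prefix.
To discard names $x_i:A_i$, we put them behind a deadlock:
\begin{align*}
\m{Drop}(\tilde x)&:=(\nu vw)\ v();\bigl(w[\,]\mid\textstyle\prod_i\m{Sink}_{A_i}(x_i)\bigr),\\
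\m{Sink}_A(x)&=\begin{cases}
x!j(\tilde y).\prod_i\m{Sink}_{A_{j,i}}(y_i)\ \text{ for some fixed }j\in J&\text{if $A$ is positive},\\
x\bra\{j(\tilde y):\prod_i\m{Sink}_{A_{j,i}}(y_i)\}_{j\in J}&\text{if $A$ is negative}.
\end{cases}
\end{align*}
We use one version of $\m{Sink}_A$ for each level of $x$, running at that level.
Then $\m{Drop}(\tilde x)$ is well typed at running secrecy $d$ whenever all of $\tilde x$ have level at least $d$.
Any branch of an input that is not displayed below is $\m{Drop}$ of all the names that the branch must use.
We write $x?j(\tilde y).Q$ for an input whose only displayed branch is $j(\tilde y):Q$.

\paragraph{Copies.}
The type $A^\Lambda$ is obtained from $A$ by replacing, at every depth, each label $j$ with the labels $(j,t)$ for $t\in\Lambda$.
The tag $t$ will be the taint of the message.
Choices are reported on \emph{coin} channels, of type
\[
K=\oplus\{0:(K),\ 1:(K),\ \m{split}:(K,K)\}.
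\]
For $t\lle c$, Figure~\ref{f:copy} defines $\tr Q^c_t(\tilde k)$, the copy at level $c$ of a process $Q$ of taint $t$.
A name of type $A$ in $Q$ has type $A^\Lambda[c]$ in this copy.
The tuple $\tilde k$ contains a sending name $k_s:K[s]$ for each $s\lgt c$, and a receiving name $k_s:\dual K[c]$ for each $s$ with $t\lle s\llt c$.
A family of copies $(\tr Q^c_t)_{c\lge t}$ is \emph{wired} if, whenever $t\lle s\llt c$, the name $k_c$ of copy $s$ and the name $k_s$ of copy $c$ are co-names.

\begin{figure}[t]
\small
\begin{align*}
\tr{0}^c_t(\tilde k)&=\m{Drop}(\tilde k)\\
\tr{(\nu xy)Q}^c_t(\tilde k)&=(\nu xy)\tr Q^c_t(\tilde k)\\
\tr{Q_0\mid Q_1}^c_t(\tilde k)&=\bigl(k_s!\m{split}(k^0_s,k^1_s)\bigr)_{s\lgt c}.\ \bigl(k_s?\m{split}(k^0_s,k^1_s)\bigr)_{t\lle s\llt c}.\ \bigl(\tr{Q_0}^c_t(\tilde k^0)\mid\tr{Q_1}^c_t(\tilde k^1)\bigr)\\
\tr{x[\tilde b]\sel j}^c_t(\tilde k)&=x[\tilde b]\sel(j,t)\mid\m{Drop}(\tilde k)\\
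\tr{x\bra\{j(\tilde z_j):Q_j\}_{j\in J}}^c_t(\tilde k)&=x\bra\bigl\{(j,s)(\tilde z_j):\tr{Q_j}^c_{t\sqcup s}(\tilde k')\mid\m{Drop}(\tilde k\setminus\tilde k')\bigr\}_{j\in J,\ s\lle c}\\
\tr{X(\tilde x)}^c_t(\tilde k)&=X^c_t(\tilde x,\tilde k),\quad\text{where $X^c_t(\tilde x,\tilde k)=\tr Q^c_t(\tilde k)$ if $X(\tilde x)=Q$}\\
\tr{Q_0+Q_1}^c_t(\tilde k)&=\begin{cases}
\sum_{i=0,1}\bigl(k_s!i(k_s)\bigr)_{s\lgt c}.\ \tr{Q_i}^c_t(\tilde k)&\text{if }c=t\\[2pt]
k_t\bra\{i(k_t):\tr{Q_i}^c_t(\tilde k)\}_{i=0,1}&\text{if }c\lgt t
\end{cases}
\end{align*}
\caption{The copy at level $c$ with taint $t$. Indexed prefixes are listed in any fixed order. For inputs, $\tilde k'$ keeps the names $k_u$ with $u\lge t\sqcup s$.}\label{f:copy}
\end{figure}

\paragraph{Tees and replayers.}
Consider a port of type $A$ and level $e$.
A \emph{tee} connects it to copy $e$, and logs its traffic for each $c\lgt e$.
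A \emph{replayer} reads this log and plays the environment for copy $c$.
Logs have type $A^+$, obtained from $A$ by replacing every $\&$ with $\oplus$.
The parameters are typed as follows:
\[
\m{Tee}^e_A\bigl(a:\dual A^\Lambda[e],\ x:A[e],\ (g_c:A^+[c])_{c\lgt e}\bigr),\qquad
\m{Rep}^{e,c}_A\bigl(a:\dual A^\Lambda[c],\ g:\dual{A^+}[c]\bigr).
\]
For a label $j$ of $A$, abbreviate
\[
T_j=\bigl(g_c!j(\tilde g_c)\bigr)_{c\lgt e}.\ \prod_i\m{Tee}^e_{A_{j,i}}\bigl(a_i,x_i,(g_{c,i})_{c\lgt e}\bigr),\qquad
R_j=\prod_i\m{Rep}^{e,c}_{A_{j,i}}(a_i,g_i).
\]
If $A$ is positive, the bodies are
\[
\m{Tee}^e_A=a\bra\{(j,t)(\tilde a):x!j(\tilde x).T_j\}_{j,t},\qquad
\m{Rep}^{e,c}_A=g\bra\bigl\{j(\tilde g):a\bra\{(j,t)(\tilde a):R_j\}_{t}\bigr\}_{j}.
\]
If $A$ is negative, they are
\[
\m{Tee}^e_A=x\bra\{j(\tilde x):a!(j,e)(\tilde a).T_j\}_{j},\qquad
\m{Rep}^{e,c}_A=g\bra\{j(\tilde g):a!(j,e)(\tilde a).R_j\}_{j}.
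\]
Types have finitely many subtrees, so finitely many definitions suffice.

\begin{definition}[Translation]\label{d:tr}
The process $\tr P$ is the parallel composition of the following:
\begin{itemize}
\item the wired copies $\tr P^c_{\ell_0}$ for all $c$, where copy $c$ uses a name $x^c$ for each $x$ in $\Gamma$;
\item for each $x:A[e]$ in $\Gamma$, the tee $\m{Tee}^e_A(\bar x^e,x,(g_{x,c})_{c\lgt e})$, the replayers $\m{Rep}^{e,c}_A(\bar x^c,\bar g_{x,c})$ for $c\lgt e$, and $\m{Drop}(\bar x^c)$ for $c\not\lge e$.
\end{itemize}
The pairs $x^c,\bar x^c$, the pairs $g_{x,c},\bar g_{x,c}$, and the coin channels are bound by restriction.

If $P$ is deterministic, we omit all tags and coin channels, so that each copy is just $P$ at a single level.
If $P$ belongs to the finite calculus, we also inline $\m{Sink}$, $\m{Tee}$, and $\m{Rep}$, by recursion on their finite types.
The result then belongs to the finite calculus.
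\end{definition}

\begin{lemma}\label{l:typed}
$\vdash\tr P@\ell_0::\Gamma$.
\end{lemma}

\begin{proof}
Type copy $c$, its definitions, and its replayers at running secrecy $c$, and type $\m{Tee}^e_A$ at $e$.
The session types are respected, by induction on the session typing of $Q$ for $\tr Q^c_t$, and by inspection for tees and replayers.
In each component, every name has level at least the running secrecy.
This justifies all messages and all uses of $\m{Drop}$.
Every input of a component, outside $\m{Drop}$, is on a name whose level equals the running secrecy, which therefore never rises.
Finally, each message carries only names of the level of its subject.
\end{proof}

\subsection{Correctness of the Translation}

The translation takes several steps for each step of $P$, and its tees can run ahead of the environment.
The following principle handles both effects.

Let $\mathcal R$ relate reachable states of two race-free processes, with related states having the same ports.
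A \emph{round} from $(S,T)$ is a pair of runs, from $S$ to some $S'$ and from $T$ to some $T'$ with $S'\RR T'$, such that either
\begin{itemize}
\item[(a)] both consist of forced steps, and have the same set of output labels; or
\item[(b)] both consist of one free step, with the same label, followed by forced $\tau$-steps.
\end{itemize}

\begin{lemma}[Rounds]\label{l:rounds}
Suppose that whenever $S\RR T$, each step of $S$ and each step of $T$ begins its side of some round from $(S,T)$.
If forced $\tau$-steps lead from $S_0$ and $T_0$ to a pair in $\mathcal R$, then $S_0\approx T_0$.
\end{lemma}

\begin{proof}
Write $S\leadsto_W S'$ if a run of forced steps with set of output labels $W$ leads from $S$ to $S'$.
Let $\mathcal R^*$ contain the pairs $(S,T)$ with the same ports such that $S\leadsto_W S'$, $T\leadsto_W T'$, and $S'\RR T'$ for some $W,S',T'$.
We show that $\mathcal R^*$ and its converse form a bisimulation.
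By symmetry, it suffices to match a step $\theta:S\step\alpha S_1$.
Note that outputs create only entries.
So an output can be postponed past any later step that does not act on a port it created.

Suppose that $\theta$ is forced.
By Lemma~\ref{l:indep}, it occurs in the run from $S$ to $S'$, or it is still enabled in $S'$.
In the latter case, extend both runs by a round of kind~(a) that begins with $\theta$.
So we may assume that $\theta$ occurs in the run, and we swap it to the front.
If $\alpha=\tau$, then $(S_1,T)\in\mathcal R^*$.
If $\alpha=p!j$, then $\alpha\in W$, and $p$ is already a port of $T$.
Postponing the other outputs gives $T\wstep\alpha T_1\leadsto_{W\setminus\{\alpha\}}T'$, so $(S_1,T_1)\in\mathcal R^*$.

Suppose that $\theta$ is free.
By Lemma~\ref{l:indep}, it is still enabled in $S'$, leading to some $S_1'$ with $S_1\leadsto_W S_1'$.
A round of kind~(b) gives $S'_1\leadsto_\emptyset S''$ and $T'\step\alpha T_1'\leadsto_\emptyset T''$ with $S''\RR T''$.
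The step of $T'$ is a choice, or an input on a port that $T$ already has.
Postponing the outputs in $W$ past it gives $T\wstep\alpha T_1\leadsto_W T'_1$.
So $(S_1,T_1)\in\mathcal R^*$.
\end{proof}

We now describe the states of $\tr P$ between rounds.
They consist of copies of the items of a state of $P$, and of parts that are blocked forever.

\begin{definition}[Image]
Let $S$ be a reachable state, with taints, of a safe process.
An \emph{image} $\Phi(S)$ contains one copy of each item of $S$ for every $c$ above or equal to the item's taint $t$.
In copy $c$, each name $a$ is replaced by a name $a^c$, whose co-name is $\bar a^c$.
\begin{itemize}
\item The copy of a message $a[\tilde b]\sel j$ is $a^c[\tilde b^c]\sel(j,t)$.
\item The copy of any other node $n$ is the node $\tr n^c_t(\tilde k)$, and the copies of $n$ are wired.
\item For an entry $p\mapsto a$, copy $t$ is the body of $\m{Tee}^t_{A_p}(a^t,x_p,(g_{p,c})_{c\lgt t})$ together with the entry $p\mapsto\bar x_p$. Copy $c\lgt t$ is the body of $\m{Rep}^{t,c}_{A_p}(a^c,\bar g_{p,c})$.
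\end{itemize}
The coin names, the log names, and the names $x_p$ are otherwise distinct from each other and from all $a^c$.
\end{definition}

\begin{definition}[Knot]
A \emph{knot} is a multiset $Z$ of messages and inputs such that, for each node of $Z$, the co-name of its subject is held by a node of $Z$ of which it is not the subject.
\end{definition}

The single node of $\m{Drop}(\tilde x)$ is a knot, and a union of knots is a knot.
Linearity gives two further facts about a knot $Z$ inside a reachable state.
\begin{itemize}
\item[(K1)] No step consumes a node of $Z$.
\item[(K2)] Let $n\notin Z$ be a message or input of the state. If $Z$ holds the co-name of the subject of $n$, then $Z\uplus\{n\}$ is a knot.
\end{itemize}
For (K2), that co-name cannot be the subject of its holder, since $Z$ would then also hold the subject of $n$.

\begin{lemma}[Spawning]\label{l:spawn}
Take wired copies $\tr Q^c_t$, for $c\lge t$, with each name $a$ of $Q$ replaced by $a^c$.
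Forced $\tau$-steps turn their nodes into $\Phi(\flt Q)\uplus Z$, where $\flt Q$ has taint $t$ and $Z$ is a knot.
\end{lemma}

\begin{proof}
By induction on $Q$.
For an input, a call, or a choice, there is nothing to do.
For $0$ or a message, the nodes $\m{Drop}(\tilde k)$ form $Z$.
For a restriction instantiated by $a,\bar a$ in $\flt Q$, name the fresh pair of copy $c$ as $a^c,\bar a^c$.
For $Q_0\mid Q_1$, all $\m{split}$ messages are present at once, so every copy can receive those addressed to it.
This leaves wired copies of $Q_0$ and of $Q_1$, to which the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{l:correct}
If $P$ is safe, then $P\approx\tr P$.
\end{lemma}

\begin{proof}
Let $S\RR T$ if $S$ is a reachable state of $P$ with taints, $T$ is a reachable state of $\tr P$, and $T=\Phi(S)\uplus Z$ for some image $\Phi(S)$ and knot $Z$.
Related states have the same ports.
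By unfolding the tees and replayers and applying Lemma~\ref{l:spawn}, forced $\tau$-steps lead from $\init(\tr P)$ to a state related to $\init(P)$.
It remains to check the hypothesis of Lemma~\ref{l:rounds}.

Let $S\RR T$.
By (K1), steps of $T$ consume only items of $\Phi(S)$.
All messages of $\Phi(S)$ have subjects of the form $a^c$.
So no output is enabled, and coin inputs, replayers, and tees at negative ports are blocked.
A step of $T$ is therefore one of the following:
a call in some copy;
a choice in the lowest copy of a choice node;
an input on a port;
or a communication of a copy of a message, either with a copy of an input or with a tee.
In each case it arises from a step $\theta$ of $S$ on the original items.
We construct a round for each step $\theta$ of $S$.
In that round, any step of $T$ arising from $\theta$ may be taken first.

\emph{Call.}
Unfold the call in all its copies, and apply Lemma~\ref{l:spawn}.

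\emph{Choice.}
Let the node have taint $t$, and let $\theta$ choose $Q_i$.
Copy $t$ chooses $i$ and sends $i$ to every copy $c\lgt t$, which receives it.
The result is a wired family of copies of $Q_i$, and Lemma~\ref{l:spawn} applies.

\emph{Communication.}
Let $\theta$ consume a message $m=a[\tilde b]\sel j$ of taint $s$ and an input $n$ of taint $t$, and put $u=s\sqcup t$.
For each $c\lge u$, the copies of $m$ and $n$ communicate with label $(j,s)$.
This yields $\m{Drop}$ nodes and a wired family of copies of the continuation at taint $u$.
Lemma~\ref{l:spawn} turns that family into an image of the nodes created by $\theta$.

Some copies of $m$ and $n$ remain.
Consider the copy of $m$ at $c$, where $c\lge s$ but $c\not\lge t$.
The only holder of $\bar a$ in $S$ is $n$, which has no copy at $c$.
So $\Phi(S)$ does not hold $\bar a^c$.
This name occurs in $T$ by linearity, so $Z$ holds it.
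By (K2), we may add the copy of $m$ to the knot.
The remaining copies of $n$ are treated symmetrically.

\emph{Output.}
Let $\theta$ consume $m=a[\tilde b]\sel j$, of taint $t$, and $p\mapsto\bar a$, of taint $e=\ell(p)$.
Since $P$ is safe, $t\lle e$, so $m$ has a copy at every $c\lge e$.
The tee receives copy $e$ and sends $j$ on $x_p$ and on its logs.
The environment then takes the output $p!j$.
Each replayer reads $j$ from its log and receives its copy of $m$.
After unfolding, the new tees and replayers hold the names $b_i^c$.
With the new entries, they form an image of the entries $p.(j,i)\mapsto b_i$.
The copies of $m$ at $c\not\lge e$ join the knot as before, because $p\mapsto\bar a$ has no copy at such $c$.

\emph{Input.}
Let $\theta$ be $p?j$, consuming $p\mapsto a$ of taint $e$.
The state $T$ takes the same input.
The tee receives the message and logs $j$, and each replayer reads its log.
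Each of them sends $a^c[\tilde b^c]\sel(j,e)$ with fresh names, and passes the names $\bar b_i^c$ to new tees or replayers.
After unfolding, this is an image of the items created by $\theta$.

Calls, communications, and outputs give rounds of kind~(a).
Choices and inputs give rounds of kind~(b).
For deterministic $P$ there is no choice case, and the other cases hold with tags and coins deleted.
Inlining only removes unfolding steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complete}]
The properties of $\tr P$ follow from Definition~\ref{d:tr} and Lemma~\ref{l:typed}.
Lemma~\ref{l:safe} gives $(1)\Rightarrow(2)$, Lemma~\ref{l:correct} gives $(2)\Rightarrow(3)$, and Lemma~\ref{l:typed} gives $(3)\Rightarrow(4)$.
Finally, $(4)\Rightarrow(1)$ follows from Theorem~\ref{t:sound} and Proposition~\ref{p:ctx}(1).
\end{proof}

\section{The Limits of Completeness}\label{s:limits}

One might hope to strengthen Theorem~\ref{t:complete} by typing $P$ itself, or by admitting races, perhaps with better typing rules.
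Both are impossible for any type system whose typable processes can be enumerated.

\begin{theorem}[Optimality]\label{t:limits}
Suppose that the lattice has levels $L\llt H$.
\begin{enumerate}
\item The secure deterministic processes with interface $h:\bot[H],\ l:\mathbf 1[L]$ are not recursively enumerable.
\item There is an interface $\Gamma^*$ with the following property.
If $\mathcal T$ is a recursively enumerable, or even arithmetical, set of secure processes with interface $\Gamma^*$, then some secure process with interface $\Gamma^*$ is bisimilar to no member of $\mathcal T$.
\end{enumerate}
\end{theorem}

We first set up a family of processes, prove three lemmas about it, and then prove the theorem.

\subsection{Processes from Linear Orders}

Register machines~\cite{Min67} can be written as deterministic processes.
Let $\m{Nat}=\oplus\{\m{succ}:(\m{Nat}),\ \m{zero}:()\}$.
A register with value $n$ is a name $r:\dual{\m{Nat}}$ whose co-name heads a chain of $n$ messages $\m{succ}$ and one message $\m{zero}$.
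Each program point is a definition.
An increment is $(\nu r'r'')(r''[r]\sel\m{succ}\mid X(r',\dots))$.
A test with decrement is an input on $r$, whose $\m{zero}$ branch creates a new empty register.
Using $+$, $x!j(x)$, and $x?j(x)$, we may add nondeterministic jumps and external communication.

We use one classical fact, obtained from Kleene's normal form theorem and the Kleene--Brouwer ordering (see~\cite[Ch.~16]{Rog67}).
There is a uniformly computable sequence $(\prec_i)_{i\in\mathbb N}$ of strict linear orders on $\mathbb N$ such that
\[
\m{IF}=\{i\mid{\prec_i}\text{ has an infinite descending chain}\}
\]
is $\Sigma^1_1$-complete, and hence not arithmetical.
By adding two points, we may assume that $1$ is the greatest element of each order, and $0$ the second greatest.

Let $\Gamma^*$ be $l:\m{Ping}[L],\ h:\bot[H],\ o:\m{Str}[H]$, where
\[
\m{Ping}=\&\{\m{go}:(\oplus\{\m{tick}:(\m{Ping})\})\},\qquad
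\m{Str}=\oplus\{\m{succ}:(\m{Str}),\ \m{zero}:(\m{Str})\}.
\]
Let $M_i(n)$ be the following machine, with free names $l$ and $o$.
\begin{enumerate}
\item Write $n$ on $o$, as the word $\m{succ}^n\,\m{zero}$.
\item Receive $\m{go}$ on $l$.
\item Guess a number $m$, by incrementing from $0$ until a choice says to stop.
If $m\not\prec_i n$, repeat this step.
Otherwise, choose between repeating this step and \emph{committing} to $m$.
\item Send $\m{tick}$ on $l$, set $n:=m$, and go to step~1.
\end{enumerate}
A single race decides where the machine starts:
\[
P_i:=(\nu uv)\Bigl(u[\,]\ \Big|\ v();\bigl(M_i(0)\mid\m{Drop}(h)\bigr)\ \race\ h();\bigl(M_i(1)\mid\m{Drop}(v)\bigr)\Bigr).
\]

\begin{lemma}\label{l:ifsecure}
If $i\in\m{IF}$, then $P_i$ is secure.
\end{lemma}

\begin{proof}
If $H\lle\xi$, all ports are visible, and the identity is a $\xi$-bisimulation.
If $L\not\lle\xi$, no port is visible, and the universal relation is one.
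So assume that exactly the session on $l$ is visible.

Let $D$ be the set of numbers below which $\prec_i$ has an infinite descending chain.
It is upward closed, contains $0$ and $1$, and has no least element.
Write $n\sim n'$ if $n=n'$ or $n,n'\in D$. Then
\begin{equation}\label{e:zig}
n\sim n'\text{ and }m\prec_i n\quad\text{imply}\quad m\sim m'\text{ for some }m'\prec_i n'.
\end{equation}
Indeed, let $n,n'\in D$.
If $m\notin D$, take $m'=m$.
Otherwise, take any element of $D$ below $n'$.

Each reachable state is in one of three phases.
It is \emph{waiting} until the environment inputs $\m{go}$, then \emph{guessing} until the machine commits, and then \emph{committed} until $\m{tick}$ is output, when it is waiting again.
Its \emph{value} is the number last committed to.
Before the first commitment, the value is $1$ if $h$ has won the race, and $0$ otherwise.
Relate two states if they have output equally many ticks, are in the same phase, and have $\sim$-related values.

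A step other than $\m{go}$, a commitment, or $\m{tick}$ preserves these data up to $\sim$, and is matched by no step.
Every waiting state accepts $\m{go}$, and every committed state can output $\m{tick}$ after $\tau$-steps.
A guessing state of value $n'$ can commit to any $m'\prec_i n'$ by $\tau$-steps alone.
To do so, it lets $v$ win the race if that is still open, proceeds to step~3, and abandons any guess in progress.
So commitments are matched by~\eqref{e:zig}, and the relation is a $\xi$-bisimulation.
\end{proof}

\subsection{Recovering the Order from Behavior}

The secret output $o$ reveals the values, so any process bisimilar to $P_i$ must expose the order $\prec_i$.
Say that a state \emph{displays $n$ at position $k$} if $n$ is the only number such that the state can, by $\tau$-steps and outputs in the session on $o$, write $k$ numbers followed by $n$.
An \emph{exchange} is a run whose visible labels are one $\m{go}$ and then one $\m{tick}$.
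For a process $Q$ with interface $\Gamma^*$, let $C(Q,i)$ be the conjunction of these statements.
\begin{itemize}
\item[(C1)] Some $U$ with $\init(Q)\wstep{h?*}U$ displays $1$ at position $0$.
\item[(C2)] Every $V$ with $\init(Q)\wstep\tau V$ displays $0$ at position $0$.
\item[(C3)] Let $U$ be reached from $\init(Q)$ by $\wstep\tau$ or $\wstep{h?*}$, followed by $k$ exchanges, and let $U$ display $n$ at position $k$.
Then every state reached from $U$ by one exchange displays some $m\prec_i n$ at position $k+1$, and every $m\prec_i n$ arises in this way.
\end{itemize}
States are finite objects and steps are decidable, so $C$ is an arithmetical relation.

\begin{lemma}\label{l:C}
If $Q\approx P_i$, then $C(Q,i)$.
\end{lemma}

\begin{proof}
Bisimilar states display the same numbers, and runs transfer along $\approx$.
So it suffices to check $C(P_i,i)$.
For (C1), let $h$ win the race.
For (C2), only $v$ can win while $h$ is absent.
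In (C3), the state $U$ is waiting, and $n$ is its value.
If the race is still open in $U$, then $h$ is absent, since otherwise $U$ would display no number.
An exchange from $U$ therefore commits to an arbitrary $m\prec_i n$, which is the next number written.
\end{proof}

\begin{lemma}\label{l:chain}
If $Q$ is secure and $C(Q,i)$ holds, then $i\in\m{IF}$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be an $L$-bisimulation relating $\init(Q)$ to itself.
We construct states $U_k\RR V_k$, reached as in (C3), that display numbers $n_k$ and $m_k\prec_i n_k$ at position $k$.
Take $U_0$ from (C1).
The input on $h$ is invisible at $L$, so $U_0\RR V_0$ for some $V_0$ with $\init(Q)\wstep\tau V_0$.
By (C2), $m_0=0\prec_i1=n_0$.

Given $U_k$ and $V_k$, (C3) provides an exchange from $U_k$ to a state $U_{k+1}$ that displays $n_{k+1}=m_k$.
The state $V_k$ matches it by an exchange to some $V_{k+1}$.
By (C3), $V_{k+1}$ displays some $m_{k+1}\prec_i m_k=n_{k+1}$.
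The numbers $m_k$ form an infinite descending chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limits}]
(1) Run a register machine and, if it halts, drop its registers and continue as $h();l[\,]$.
This process is safe exactly when the machine does not halt.
By Theorem~\ref{t:complete}, non-halting thus reduces to security.

(2) Suppose that every secure process with interface $\Gamma^*$ is bisimilar to a member of $\mathcal T$.
By Lemmas~\ref{l:ifsecure} and~\ref{l:C} in one direction, and Lemma~\ref{l:chain} in the other,
\[
i\in\m{IF}\iff\exists Q\in\mathcal T.\ C(Q,i).
\]
The right-hand side is arithmetical and the left-hand side is not, a contradiction.
\end{proof}

\section{Related Work}\label{s:rw}

\paragraph{IFC for session types.}
The finite calculus, its typing rules, and the problem of DSNI come from~\cite{HDB24}.
Our tees elaborate the identity expansions given there.
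The systems of~\cite{DBJ21,BDHY23,DBY24} concern deterministic tree-shaped networks, and prove soundness by logical relations.
Regrading~\cite{DBY24} accepts public outputs after secret inputs when the partners obey a synchronization policy.
Our environments obey no such policy, so that notion of security differs from ours.
For multiparty sessions, Capecchi et al.~\cite{CCD16} study a monitored safety property that is strictly stronger than their noninterference.
In our race-free calculus, safety and noninterference coincide.

\paragraph{IFC type systems for process calculi.}
Soundness in the presence of unbounded behavior and nondeterminism is known for several other typed $\pi$-calculi~\cite{Pot02,Kob05,CR05,HY07}.
Theorem~\ref{t:sound} brings such a result to the system of~\cite{HDB24}, and its erasure method is not new.
We know of no counterpart of Theorem~\ref{t:complete} for these calculi or for session types.

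\paragraph{Causal accounts of noninterference.}
Definition~\ref{d:dsni} follows the bisimulation-based properties of Focardi and Gorrieri~\cite{FG95} and their persistent version~\cite{FR02}.
For Petri nets, such properties have been characterized by causality and conflict between high and low transitions~\cite{BG09,BC15,BB18}.
The equivalence of security and safety is an analogue for a calculus with name passing, where linearity removes the relevant conflicts.

\paragraph{Secure multi-execution.}
Running one copy per level is due to Devriese and Piessens~\cite{DP10}.
Barthe et al.~\cite{BCDPR12} realize it as a program transformation, and Rafnsson and Sabelfeld~\cite{RS13} refine it for interactive programs.
Closing the input levels under joins appears in~\cite{AF20}.
Our translation adds three things: its result is accepted by a fixed type system, it handles the creation and passing of channels, and it preserves the branching structure of internal choice.

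Ngo et al.~\cite{NPR18} show that termination-sensitive noninterference cannot be enforced both soundly and transparently.
This does not conflict with Theorem~\ref{t:complete}, because our observers see messages and not global termination.
Theorem~\ref{t:limits}(2) is a limit of a different kind.
It excludes even a noncomputable translation into an arithmetical class of secure processes.
Its proof adapts the familiar encoding of ill-foundedness as bisimilarity.

\section{Conclusions}\label{s:concl}

The IFC discipline of~\cite{HDB24} extends soundly to recursion, internal choice, and races.
Without races, it captures every secure behavior, so more permissive rules can make programs easier to write but cannot make new secure behaviors expressible.
With races, every sound and effective discipline misses some secure behavior.

Several questions remain.
The translation uses one copy for each join of interface levels, of which there may be exponentially many.
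It also uses deadlock deliberately, so it says nothing about completeness within a deadlock-free type system.
For processes with races, we have not characterized which secure behaviors the rules of Figure~\ref{f:typing} do capture.
Finally, our observers measure neither time nor probability.

\end{document}
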